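\documentclass[10pt, a4paper, reqno, oneside]{amsart}

\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmint}{Theorem}
\renewcommand{\thethmint}{\Alph{thmint}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\gt}{\mathfrak{t}}
\newcommand{\gz}{\mathfrak{z}}
\newcommand{\dd}{\mathrm{d}}

\title[]{A short proof of the classification of pluriclosed manifolds with parallel Bismut torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

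\begin{document}

\begin{abstract}
We give a short proof of the theorem of Barbaro, Pediconi and Tardini that classifies complete, simply-connected pluriclosed manifolds with parallel Bismut torsion. It rests on a trace identity and on a lemma about derivations of rank two. Root systems and the classifications of holonomy groups and symmetric spaces are not needed.
\end{abstract}

\maketitle

\section{Introduction}

The Levi-Civita connection $D$ of a Hermitian manifold $(M,J,g)$ preserves $J$ only when $g$ is K\"ahler. In general, there is exactly one connection $\nabla$ that preserves both $g$ and $J$ and whose torsion $T$ is a $3$-form, the {\it Bismut connection} \cite{Bis, Gau}. The K\"ahler condition $T=0$ can then be weakened in two natural ways: one may ask that $\dd T=0$, in which case $g$ is called {\it pluriclosed}, or that $\nabla T=0$. Barbaro, Pediconi and Tardini determined the manifolds on which both conditions hold \cite[Theorem A]{BPT}. The purpose of this note is to give an elementary proof of their result.

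\begin{thmint} \label{thm:A}
A complete, simply-connected Hermitian manifold $(M,J,g)$ is pluriclosed with parallel Bismut torsion if and only if it is a product of Hermitian irreducible factors, each of which is K\"ahler or is a Riemannian product
\begin{equation} \label{eq:star} \tag{$\star$}
\mathbb{R}^{\ell} \times \prod_{i=1}^{s} S_i \times \mathsf{K}
\end{equation}
with a standard complex structure. Here $\mathbb{R}^{\ell}$ is Euclidean, the $S_i$ are Sasaki $3$-manifolds, $\mathsf{K}$ is a compact semisimple Lie group of rank $r$ with a bi-invariant metric, and $\ell \leq s+r$.
\end{thmint}

Standard complex structures are recalled in Definition \ref{def:standard}. A Hermitian manifold is {\it irreducible} if it is not a product of two Hermitian manifolds of positive dimension.

The ``if'' part follows from the uniqueness of the Bismut connection, with no need to compute $\dd^c\omega$. For the ``only if'' part we start, as in \cite{BPT}, from the fact that $T$ makes each tangent space a compact Lie algebra $\g$, and that $M$ splits along the center and the simple ideals of $\g$. Two short algebraic arguments then do the work. First, a trace identity shows that the vector $h$ dual to $x \mapsto \tr(J\ad_x)$ has an abelian centralizer, which is the torus required by the definition of a standard structure (Lemma \ref{lem:trace}). Second, the curvature annihilates $h$, because $h$ is parallel. On a non-flat simple factor, the Bianchi identity then produces a derivation of rank two, and only a $3$-dimensional simple algebra has one (Lemma \ref{lem:curv}). The remaining simple factors are flat, hence they are groups. \smallskip

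Theorem \ref{thm:A} was preceded by classifications in complex dimension at most five \cite{ZZ, YZZ, ZZ45}. Its original proof obtains the torus from the Samelson--Pittie description of complex structures on compact Lie algebras \cite{Sam, Pit}. It then builds parallel root distributions, proves flatness by comparing the connection forms of triples of roots, and recognizes the groups by the Cartan--Schouten theorem in the form of \cite{AF}.

A second route goes through Riemannian results. Connections with closed and parallel skew torsion were studied by Agricola, Ferreira and Friedrich \cite{AFF}. Moroianu and Pilca split such geometries along the simple ideals and determined the factors by means of the Berger--Simons theorem \cite[Section 5]{MP}. The work closest to ours is that of Moroianu and Schwahn \cite[Theorem C]{MS26}, who extend the splitting in Theorem \ref{thm:A} to almost Hermitian manifolds. Their proof relies on their classification of stabilizer-irreducible geometries with parallel skew torsion \cite[Theorem 4.4]{MS24}, and in the integrable case the standard form of $J$ requires in addition the torus of \cite{Pit}. These Riemannian results are more general than what is proved here. Our point is that, for Theorem \ref{thm:A}, Lemma \ref{lem:curv} replaces the classification of the factors, and Lemma \ref{lem:trace} replaces the Samelson--Pittie theory.

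Several ingredients are borrowed. The splitting in Lemma \ref{lem:split} is that of \cite{AFF, MP, BPT}. Up to a constant, $h$ is the image under $J$ of the Lee vector, and the trace identity is a real version of the identity $B=\phi+\phi^*$ of Zhao and Zheng, who used it to prove $\ker \phi=\ker B$ (see \cite{ZZ} and \cite[Section 2]{ZZ45}). The use of the Bianchi identity to confine the curvature to planes, and the idea behind the bound $\ell \leq s+r$, come from \cite[Section 4]{BPT}. Apart from the uniqueness of the Bismut connection, the proof below quotes only textbook facts, which are recalled where needed. \smallskip

Section \ref{sect:prel} collects the basic identities and proves the two algebraic lemmas. Section \ref{sect:constr} treats the model spaces \eqref{eq:star}, and Section \ref{sect:class} completes the proof of Theorem \ref{thm:A}.

\section{Preliminaries} \label{sect:prel}

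\subsection{Connections with parallel skew torsion} \hfill \par

All manifolds are connected. Let $\nabla=D+\frac12T$ be a metric connection on $(M,g)$ whose torsion is totally skew-symmetric. We identify $T$ with the $3$-form $g(T(\cdot,\cdot),\cdot)$, and we write $T_X \coloneqq T(X,\cdot)$ and $R_{X,Y}\coloneqq[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. The symbol $\mathfrak{S}$ denotes the cyclic sum over $X,Y,Z$.

\begin{lemma} \label{lem:jacobi}
Suppose that $\nabla T=0$. Then $\dd T=0$ if and only if $T$ satisfies the Jacobi identity, and in this case
\begin{equation} \label{eq:bianchi}
R_{X,Y}Z+R_{Y,Z}X+R_{Z,X}Y=0 \,\, .
\end{equation}
\end{lemma}

\begin{proof}
Substitute $[X,Y]=\nabla_XY-\nabla_YX-T(X,Y)$ in the formula for the exterior derivative. The terms containing $\nabla T$ vanish, and the six remaining ones are equal in pairs, so that
$$
\dd T(X,Y,Z,V)=2\,\mathfrak{S}\, g(T(X,Y),T(Z,V))=2\,g\big(\mathfrak{S}\,T(T(X,Y),Z),V\big) \,\, .
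$$
Moreover, when $\nabla T=0$, the first Bianchi identity \cite[Chapter III, Theorem 5.3]{KN} reads $\mathfrak{S}\,R_{X,Y}Z=\mathfrak{S}\,T(T(X,Y),Z)$.
\end{proof}

If $J$ is an orthogonal almost complex structure with $\nabla J=0$, the same substitution in the Nijenhuis tensor $N_J(X,Y)=[JX,JY]-[X,Y]-J[JX,Y]-J[X,JY]$ gives
\begin{equation} \label{eq:nij}
N_J(X,\cdot)=J[T_X,J]-[T_{JX},J] \,\, .
\end{equation}

On a Hermitian manifold, the Bismut connection is the only connection of the above type with $\nabla J=0$ \cite{Bis, Gau}. By uniqueness, the Bismut connection of a Hermitian product is the product of the Bismut connections. Following \cite{BPT}, we say that $(M,J,g)$ is {\it BKL} if its Bismut connection satisfies $\dd T=0$ and $\nabla T=0$. Thus a Hermitian product is BKL if and only if all its factors are.

\subsection{Two lemmas on compact Lie algebras} \hfill \par

Let $\g$ be a real Lie algebra with a scalar product $\langle\cdot,\cdot\rangle$ for which every $\ad_x$ is skew-symmetric. Then $\g$ is the orthogonal sum
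\begin{equation} \label{eq:ideals}
\g=\gz+\g_1+\dots+\g_k
\end{equation}
of its center and of all its simple ideals. Each $\g_i$ has dimension at least $3$, and its derivations are inner. If $\gz=0$, every connected Lie group with Lie algebra $\g$ is compact, and the maximal abelian subalgebras of $\g$ are the Lie algebras of its maximal tori. For these facts, see \cite[Chapters I and IV]{Kna}.

\begin{lemma} \label{lem:trace}
Let $J$ be an orthogonal endomorphism of $\g$ with $J^2=-\mathrm{Id}$ and
\begin{equation} \label{eq:int}
[\ad_{Jx},J]=J[\ad_x,J] \quad \text{for all $x \in \g$} \,\, .
\end{equation}
Define $h \in \g$ by $\langle h,x\rangle=\tr(J\ad_x)$. Then the centralizer $\ga$ of $h$ is abelian and $J$-invariant, and
$$
\ga=\{x \in \g : [\ad_x,J]=0\} \,\, .
$$
\end{lemma}

\begin{proof}
The endomorphism $C_x \coloneqq [\ad_x,J]$ is skew-symmetric and anticommutes with $J$. The latter property gives $\tr(C_xC_y)=2\tr(\ad_xJC_y)$. By the Jacobi identity, the cyclicity of the trace and \eqref{eq:int},
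\begin{equation} \label{eq:trace}
\langle [h,x],Jy\rangle=\langle h,[x,Jy]\rangle=\tr\big(J[\ad_x,\ad_{Jy}]\big)=\tr\big(\ad_x[\ad_{Jy},J]\big)=\tfrac12\tr(C_xC_y) \,\, .
\end{equation}
If $[h,x]=0$, then $\tr(C_x^2)=0$ by \eqref{eq:trace}, and so $C_x=0$. Conversely, if $C_x=0$, then \eqref{eq:trace} gives $[h,x]=0$. This proves the formula for $\ga$, and \eqref{eq:int} then shows that $J\ga=\ga$.

For $x,y \in \ga$ we have $[Jx,y]=-\ad_yJx=-J\ad_yx=J[x,y]$. Hence $\ad_{Jx}=J\ad_x$ on the subalgebra $\ga$. The left-hand side is skew-symmetric. The right-hand side is symmetric, being the product of two commuting skew-symmetric maps. Therefore both vanish on $\ga$, and $\ga$ is abelian.
\end{proof}

Let $h_i$ be the component of $h$ in $\g_i$, let $\gt_i$ be its centralizer in $\g_i$, and let $\gm_i \coloneqq [h_i,\g]$ be the orthogonal complement of $\gt_i$ in $\g_i$. Then
\begin{equation} \label{eq:a}
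\ga=\gz+\gt_1+\dots+\gt_k \,\, , \qquad J\gm_i=\gm_i \,\, ,
\end{equation}
where the second equality holds because $h_i \in \ga$, so that $\ad_{h_i}$ commutes with $J$. Since $\gt_i$ is an abelian centralizer, it is maximal abelian in $\g_i$, and $h_i \neq 0$.

\begin{lemma} \label{lem:curv}
Suppose that $\g$ is simple and that $h \in \g$ has an abelian centralizer $\gt$. Let $R \neq 0$ be a $2$-form on $\g$ with values in the derivations of $\g$. If $R$ satisfies \eqref{eq:bianchi} and $R_{x,y}h=0$ for all $x,y$, then $\dim\g=3$.
\end{lemma}

\begin{proof}
Each $R_{x,y}$ is inner and annihilates $h$, so it lies in $\ad(\gt)$. In particular it is skew-symmetric, and \eqref{eq:bianchi} implies the usual pair symmetry $\langle R_{x,y}u,v\rangle=\langle R_{u,v}x,y\rangle$.

The commuting skew-symmetric maps in $\ad(\gt)$ split $\g$ orthogonally into invariant planes and a subspace on which they all vanish. As $R \neq 0$, one of these planes $P$, with orthonormal basis $(x,y)$, satisfies $\langle R_{u,v}x,y\rangle \neq 0$ for some $u,v$. By pair symmetry, $A \coloneqq R_{x,y}$ is non-zero. Both $P$ and $P^{\perp}$ are preserved by all values of $R$, so for $z \in P^{\perp}$ we get
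$$
Az=-R_{y,z}x-R_{z,x}y \in P^{\perp} \cap P=0 \,\, .
$$
A non-zero skew-symmetric map of a plane is invertible, hence $\ker A=P^{\perp}$.

The kernel of a derivation is a subalgebra. So $P^{\perp}$ is a subalgebra, and its adjoint action preserves its orthogonal complement $P$. The kernel of the resulting homomorphism $P^{\perp} \to \mathfrak{so}(P) \simeq \mathbb{R}$ is an ideal of $P^{\perp}$ that commutes with $P$. It is therefore a proper ideal of $\g$, that is, zero. Thus $\dim P^{\perp} \leq 1$, and $\dim \g=3$.
\end{proof}

\section{Construction of the Bismut connection on the model spaces} \label{sect:constr}

We use the conventions of \cite[Section 3]{BPT}. A {\it Sasaki manifold} with constant $c>0$ is an odd-dimensional Riemannian manifold $(S,g)$ with a unit Killing field $\xi$, the {\it Reeb field}, such that
\begin{equation} \label{eq:sasaki}
D^2_{X,Y}\xi=c^2\big(g(\xi,Y)X-g(X,Y)\xi\big) \,\, .
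\end{equation}
Its {\it transverse complex structure} is the restriction of $\frac1cD\xi$ to $\xi^{\perp}$.

On an oriented Riemannian $3$-manifold with cross product $\times$, set $\nabla^c_XY \coloneqq D_XY+c\,X\times Y$. This is a metric connection with torsion $2c\,\mathrm{vol}$, which is closed and parallel. The next lemma is well known (compare \cite[Theorem 8.2]{FI} and \cite[Section 2]{MS26}).

\begin{lemma} \label{lem:sasaki}
A unit vector field $\xi$ on a Riemannian $3$-manifold is the Reeb field of a Sasaki structure with constant $c$ if and only if $\nabla^c\xi=0$ for some orientation. The transverse complex structure is then $X \mapsto \xi \times X$.
\end{lemma}

\begin{proof}
The equation $\nabla^c\xi=0$ means that $D_X\xi=c\,\xi\times X$. If it holds, then $\xi$ is Killing and $D^2_{X,Y}\xi=c^2(\xi\times X)\times Y$, which is \eqref{eq:sasaki}. Conversely, let $\xi$ be a Reeb field. Differentiating $|\xi|^2=1$ twice gives
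$$
g(D_X\xi,D_Y\xi)=-g(D^2_{X,Y}\xi,\xi)=c^2\big(g(X,Y)-g(\xi,X)g(\xi,Y)\big) \,\, .
$$
So the skew-symmetric map $\frac1cD\xi$ annihilates $\xi$ and rotates $\xi^{\perp}$ by a right angle. It therefore equals $\xi\times\cdot$ for exactly one orientation.
\end{proof}

Let now $(M,g)$ be a product \eqref{eq:star}, where trivial factors are allowed, and let $\mathsf{T} \subset \mathsf{K}$ be a maximal torus. Let $H_1,\dots,H_{\ell+s+r}$ be the orthonormal vector fields given by a parallel frame of $\mathbb{R}^{\ell}$, the Reeb fields $\xi_i$, and a left-invariant frame for the Lie algebra of $\mathsf{T}$. We have an orthogonal splitting
\begin{equation} \label{eq:TM}
TM=\mathcal{H}+\mathcal{S}_1+\dots+\mathcal{S}_s+\mathcal{M} \,\, ,
\end{equation}
where $\mathcal{H}$ is spanned by the $H_j$, $\mathcal{S}_i \coloneqq \xi_i^{\perp} \cap TS_i$, and $\mathcal{M}$ is the left-invariant distribution on $\mathsf{K}$ orthogonal to $\mathsf{T}$. The differential of the projection $\varpi: M \to \mathsf{K}/\mathsf{T}$ is an isomorphism on $\mathcal{M}$ and vanishes on the other summands.

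\begin{definition}[Definition 3.2 in \cite{BPT}] \label{def:standard}
An orthogonal almost complex structure $J$ on $M$ is {\it standard} if, for some choice of $\mathsf{T}$:
\begin{itemize}
\item[$i)$] $J$ preserves $\mathcal{H}$ and has a constant matrix in the frame $(H_j)$;
\item[$ii)$] $J$ restricts on each $\mathcal{S}_i$ to the transverse complex structure of $S_i$;
\item[$iii)$] $\dd\varpi\circ J=I\circ \dd\varpi$ for a $\mathsf{K}$-invariant complex structure $I$ on $\mathsf{K}/\mathsf{T}$.
\end{itemize}
\end{definition}

\begin{theorem} \label{thm:if}
A product \eqref{eq:star} with a standard complex structure is BKL.
\end{theorem}

\begin{proof}
Let $\nabla$ be the product of the following connections: $D$ on $\mathbb{R}^{\ell}$, the connection $\nabla^{c_i}$ of Lemma \ref{lem:sasaki} on $S_i$, and the connection on $\mathsf{K}$ for which left-invariant fields are parallel. The last one is metric, and its torsion on left-invariant fields is $T(X,Y)=-[X,Y]$. This torsion is parallel, totally skew-symmetric by bi-invariance, and closed by Lemma \ref{lem:jacobi}. So $\nabla$ is a metric connection with closed and parallel skew torsion.

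The summands in \eqref{eq:TM} are $\nabla$-parallel. They are also $J$-invariant, the last one by orthogonality. On $\mathcal{H}$ and on $\mathcal{M}$, the matrix of $J$ in a parallel frame is constant, by $i)$ and $iii)$ respectively. On $\mathcal{S}_i$ we have $J=\xi_i\times\cdot$, which is parallel. Hence $\nabla J=0$, and $\nabla$ is the Bismut connection.
\end{proof}

\begin{remark}
In Theorem \ref{thm:A} the integrability of $J$ is a hypothesis, but it is in fact automatic for standard structures. Indeed, the construction of $\nabla$ did not use it, and \eqref{eq:nij} shows that $g(N_J(\cdot,\cdot),\cdot)$ is a $3$-form. This form vanishes when one argument is in $\mathcal{H}$, since every $T_{H_j}$ commutes with $J$. It vanishes on three arguments taken from the other summands of \eqref{eq:TM} unless all lie in $\mathcal{M}$, because $T$ does. Finally, it vanishes on $\mathcal{M}$ because $N_I=0$.
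\end{remark}

\section{Classification of BKL manifolds} \label{sect:class}

Throughout this section, $(M,J,g)$ is a complete, simply-connected BKL manifold. Fix $o \in M$, and let $\g$ be the tangent space at $o$ with the bracket $[x,y] \coloneqq -T(x,y)$. By Lemma \ref{lem:jacobi}, $\g$ is a Lie algebra. Every $\ad_x$ is skew-symmetric, and \eqref{eq:int} follows from \eqref{eq:nij}. We can thus use Lemma \ref{lem:trace} and the notation of \eqref{eq:ideals} and \eqref{eq:a}.

The holonomy group $\mathsf{G}$ of $\nabla$ at $o$ is connected, since $M$ is simply-connected. It preserves the metric, the bracket and $J$, so it fixes $h$, preserves $\gz$ and permutes the $\g_i$. Being connected, it preserves each $\g_i$, and hence fixes each $h_i$.

\begin{lemma} \label{lem:split}
Every orthogonal decomposition of $\g$ into $\mathsf{G}$-invariant ideals is induced by a decomposition of $(M,g,\nabla)$ as a product.
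\end{lemma}

\begin{proof}
Parallel transport extends the ideals to $\nabla$-parallel distributions, which are preserved by every $T_X$ and hence by $D=\nabla-\frac12T$. By the de Rham theorem \cite[Chapter IV, Section 6]{KN}, the complete, simply-connected manifold $(M,g)$ is the Riemannian product of their leaves through $o$. The form $T$ is the sum of its restrictions to the distributions. Let $T'$ be one of these restrictions and let $X$ be orthogonal to the corresponding distribution. Then $T_X$ vanishes on that distribution, so $D_XT'=\nabla_XT'=0$. Thus $T'$ is pulled back from its factor, and $\nabla$ is a product connection.
\end{proof}

In such a product, a $\nabla$-parallel tensor field on one of the distributions is pulled back from the corresponding factor. We first remove the K\"ahler part.

\begin{lemma} \label{lem:kahler}
If $(M,J,g)$ is Hermitian irreducible and not K\"ahler, then $\gz \cap J\gz=0$.
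\end{lemma}

\begin{proof}
The subspace $\gz \cap J\gz$ and its orthogonal complement are ideals, invariant under $\mathsf{G}$ and $J$. By Lemma \ref{lem:split} they split $M$ as a Hermitian product. The first factor has zero torsion, so it is K\"ahler, and by hypothesis it must be a point.
\end{proof}

\begin{proposition} \label{prop:main}
If $\gz \cap J\gz=0$, then $(M,g)$ is a product \eqref{eq:star} with $\ell \leq s+r$, and $J$ is standard.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:split}, the decomposition \eqref{eq:ideals} gives $M=M_0\times M_1\times\dots\times M_k$, where $M_0$ corresponds to $\gz$. For $i \geq 1$, the vector $h_i$ extends to a parallel field on $M_i$. At each point of $M_i$, the curvature annihilates this field, acts by derivations because $\nabla T=0$, and satisfies \eqref{eq:bianchi}. Parallel transport identifies the Lie algebra and the vector at that point with $\g_i$ and $h_i$. Lemma \ref{lem:curv} therefore shows that
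\begin{equation} \label{eq:dichotomy}
\dim M_i=3 \quad \text{or} \quad \text{$\nabla$ is flat on $M_i$} \,\, .
\end{equation}
Number the factors so that $M_1,\dots,M_s$ are the $3$-dimensional ones among $M_1,\dots,M_k$. \smallskip

\noindent{\it The Sasaki factors.} Let $1 \leq i \leq s$. The torsion of $M_i$ is a non-zero parallel $3$-form, so $\nabla=\nabla^{c_i}$ on $M_i$ for some orientation and some $c_i>0$. Since $\ad_{h_i}$ is a non-zero skew-symmetric map of a $3$-dimensional space, $\gt_i=\mathbb{R}h_i$. By \eqref{eq:a}, $J$ rotates the plane $\gm_i$ by a right angle, so $J=\xi_i\times\cdot$ on $\gm_i$ for one of the two vectors $\xi_i=\pm h_i/|h_i|$. Extend $\xi_i$ to a parallel field. The equality $J=\xi_i\times\cdot$ then holds on $\xi_i^{\perp} \cap TM_i$ at every point, both sides being parallel. By Lemma \ref{lem:sasaki}, $S_i \coloneqq M_i$ is Sasaki and condition $ii)$ of Definition \ref{def:standard} holds. \smallskip

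\noindent{\it The group factor.} By \eqref{eq:dichotomy}, $F \coloneqq M_{s+1}\times\dots\times M_k$ is $\nabla$-flat. As it is simply-connected, every tangent vector extends to a parallel field. These fields satisfy $[X,Y]=-T(X,Y)$, so they form a copy of the Lie algebra $\mathfrak{k} \coloneqq \g_{s+1}+\dots+\g_k$. They have constant length on a complete manifold, so they are complete.

A finite-dimensional Lie algebra of complete vector fields integrates to a right action of the corresponding simply-connected group \cite{Pal}. Call this group $\mathsf{K}$. Its orbits in $F$ are open and its stabilizers are discrete, so the orbit map $\mathsf{K} \to F$ is a covering, hence a diffeomorphism. It identifies left-invariant fields with parallel fields. Thus $F=\mathsf{K}$ is a compact semisimple group, and its metric is left-invariant and $\ad$-invariant, that is, bi-invariant.

Let $\mathsf{T}$ be the maximal torus with Lie algebra $\gt_{s+1}+\dots+\gt_k$, and let $r$ be its dimension. By \eqref{eq:a} and $\nabla J=0$, the structure $J$ preserves $\mathcal{M}$ and $\mathcal{M}^{\perp}=\ker\dd\varpi$, and it is left-invariant on $\mathcal{M}$. By Lemma \ref{lem:trace}, its restriction to $\gm_{s+1}+\dots+\gm_k$ commutes with $\mathrm{Ad}(\mathsf{T})$. So $J$ projects to a $\mathsf{K}$-invariant almost complex structure $I$ on $\mathsf{K}/\mathsf{T}$. Since $\dd\varpi$ is onto and $N_I(\dd\varpi X,\dd\varpi Y)=\dd\varpi\, N_J(X,Y)=0$, the structure $I$ is integrable. This is condition $iii)$. \smallskip

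\noindent{\it The Euclidean factor.} By the two previous steps, $\gt \coloneqq \gt_1+\dots+\gt_k$ has dimension $s+r$ and is fixed pointwise by $\mathsf{G}$. We have $J\gz \subset \ga=\gz+\gt$ and $J\gz\cap\gz=0$. Hence the map
$$
\gz \to \gt \,\, , \qquad z \mapsto \mathrm{pr}_{\gt}(Jz) \,\, ,
$$
where $\mathrm{pr}_{\gt}$ is the orthogonal projection, is injective. It is also $\mathsf{G}$-equivariant. It follows that $\ell \coloneqq \dim\gz \leq s+r$ and that $\mathsf{G}$ acts trivially on $\gz$. On $M_0$ we have $\nabla=D$, so $M_0$ is complete, simply-connected and flat, that is, $M_0=\mathbb{R}^{\ell}$. Finally, the fields $H_j$ are parallel and span the $J$-invariant space $\ga$ at $o$. Since $\nabla J=0$, condition $i)$ follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
K\"ahler manifolds are BKL, and so are the products \eqref{eq:star} with a standard complex structure, by Theorem \ref{thm:if}. Hence any Hermitian product of such manifolds is BKL.

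Conversely, let $(M,J,g)$ be complete, simply-connected and BKL. By induction on the dimension, it is a product of Hermitian irreducible factors, and these are again complete, simply-connected and BKL. By Lemma \ref{lem:kahler} and Proposition \ref{prop:main}, each non-K\"ahler factor is a product \eqref{eq:star} with $\ell \leq s+r$ and with a standard complex structure.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFF} I. Agricola, A. C. Ferreira, T. Friedrich, {\it The classification of naturally reductive homogeneous spaces in dimensions $n \leq 6$}, Differential Geom. Appl. {\bf 39} (2015), 59--92.

\bibitem{AF} I. Agricola, T. Friedrich, {\it A note on flat metric connections with antisymmetric torsion}, Differential Geom. Appl. {\bf 28} (2010), 480--487.

\bibitem{BPT} G. Barbaro, F. Pediconi, N. Tardini, {\it Pluriclosed manifolds with parallel Bismut torsion}, arXiv:2406.07039.

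\bibitem{Bis} J.-M. Bismut, {\it A local index theorem for non-K\"ahler manifolds}, Math. Ann. {\bf 284} (1989), 681--699.

\bibitem{FI} T. Friedrich, S. Ivanov, {\it Parallel spinors and connections with skew-symmetric torsion in string theory}, Asian J. Math. {\bf 6} (2002), 303--335.

\bibitem{Gau} P. Gauduchon, {\it Hermitian connections and Dirac operators}, Boll. Un. Mat. Ital. B (7) {\bf 11} (1997), 257--288.

\bibitem{Kna} A. W. Knapp, {\it Lie groups beyond an introduction}, 2nd ed., Birkh\"auser, Boston, 2002.

\bibitem{KN} S. Kobayashi, K. Nomizu, {\it Foundations of differential geometry, Vol.\ I}, Interscience, New York, 1963.

\bibitem{MP} A. Moroianu, M. Pilca, {\it Metric connections with parallel twistor-free torsion}, arXiv:2012.10882.

\bibitem{MS24} A. Moroianu, P. Schwahn, {\it Submersion constructions for geometries with parallel skew torsion}, arXiv:2409.14421.

\bibitem{MS26} A. Moroianu, P. Schwahn, {\it Geometries with parallel, skew-symmetric and closed torsion}, arXiv:2605.13227.

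\bibitem{Pal} R. S. Palais, {\it A global formulation of the Lie theory of transformation groups}, Mem. Amer. Math. Soc. {\bf 22} (1957).

\bibitem{Pit} H. V. Pittie, {\it The Dolbeault-cohomology ring of a compact, even-dimensional Lie group}, Proc. Indian Acad. Sci. Math. Sci. {\bf 98} (1988), 117--152.

\bibitem{Sam} H. Samelson, {\it A class of complex-analytic manifolds}, Portugal. Math. {\bf 12} (1953), 129--132.

\bibitem{YZZ} S.-T. Yau, Q. Zhao, F. Zheng, {\it On Strominger K\"ahler-like manifolds with degenerate torsion}, arXiv:1908.05322.

\bibitem{ZZ} Q. Zhao, F. Zheng, {\it Strominger connection and pluriclosed metrics}, J. Reine Angew. Math. {\bf 796} (2023), 245--267.

\bibitem{ZZ45} Q. Zhao, F. Zheng, {\it Bismut K\"ahler-like manifolds of dimension 4 and 5}, arXiv:2303.09267.

\end{thebibliography}

\end{document}
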